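# The classification of Pfaffian Fay identities on compact Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot and Buc-d'Alché proved four-point identities of Pfaffian type for the theta functions with half or twice the period matrix of a hyperelliptic curve. We extend these identities to every double cover of curves, with any base genus and any number $2n$ of branch points, and we find all entire functions that satisfy them. Up to translations and exponential factors, the solutions are exactly the pure spinors in a $2^{n-1}$-dimensional space of Prym theta functions. Conversely, every identity of this shape on a compact Riemann surface comes from a double cover and a pure spinor.

## 1. Introduction

Riemann surfaces are connected throughout. Let $U$ be the universal cover of a compact Riemann surface, and $a:U\to V$ a holomorphic map to a finite-dimensional complex vector space. Let $F$ be entire on $V$, and let $\varepsilon$ be an antisymmetric meromorphic function on $U\times U$. We study the identities

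$$
F(v)^{N-1}F\Big(v+\sum_{i=1}^{2N}a(z_i)\Big)\prod_{i<j}\varepsilon(z_i,z_j)
=\operatorname{Pf}\Big[F\big(v+a(z_i)+a(z_j)\big)\varepsilon(z_i,z_j)\Big]_{i,j=1}^{2N},
\tag{$P_N$}
$$

required to hold for all $v\in V$ and $z_i\in U$. Write $a_i=a(z_i)$, $\varepsilon_{ij}=\varepsilon(z_i,z_j)$ and $F_{ij}=F(v+a_i+a_j)$. The first nontrivial case is

$$
F(v)F(v+a_1+a_2+a_3+a_4)\prod_{i<j}\varepsilon_{ij}
=F_{12}F_{34}\varepsilon_{12}\varepsilon_{34}-F_{13}F_{24}\varepsilon_{13}\varepsilon_{24}+F_{14}F_{23}\varepsilon_{14}\varepsilon_{23}.
\tag{$P_2$}
$$

### 1.1 Previous results

- Schur's Pfaffian [Sc] is the case $F=1$, $\varepsilon=(z-w)/(z+w)$ on $\mathbb P^1$. Okada [Ok] proved a genus one version, with $F$ a product of two theta functions.
- For double covers with zero or two branch points, the Prym theta function satisfies the quadrisecant identity of Fay [F2] and Beauville–Debarre [BD]. See [Ta, §7], and [Ro, Remark 2.2] for the link with Pfaffians.
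- Borot and Buc-d'Alché [BB, Theorems 5.4 and 5.7] derived identities for $\theta(\cdot|\tau/2)$ and $\theta(\cdot|2\tau)$ on hyperelliptic curves from the $\beta=1$ and $\beta=4$ matrix ensembles. We show in §6 that these are instances of $(P_2)$.
- In the converse direction, Grushevsky and Krichever [GK] characterised Prym varieties among indecomposable *principally* polarised abelian varieties by a pair of quadrisecants. For covers with more branch points, Sheinman [Sh] conjectures a characterisation of a different kind, which we do not address.

### 1.2 The data attached to a double cover

Let $\sigma\ne\mathrm{id}$ be a holomorphic involution of a compact Riemann surface $C$, with $2n\ge0$ fixed points. Let $p$ be the dimension of the space of anti-invariant holomorphic 1-forms. Put $s=p$ if $n=0$, and $s=p-n+1$ otherwise. Choose an *adapted* symplectic basis of $H_1(C,\mathbb Z)$ [F1, Chapters IV and V], that is, one consisting of

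- pairs $(A_j,B_j)$ and $(\sigma A_j,\sigma B_j)$ for $1\le j\le s$;
- pairs $(A_j,B_j)$ for $s<j\le p$, on which $\sigma$ acts by $-1$;
- if $n=0$, one further pair, fixed by $\sigma$.

Let $\tau$ be the period matrix, $E$ the prime form, and $du_j$ the normalised form dual to $A_j$. Fix a lift $z\mapsto z^*$ of $\sigma$ to the universal cover $U$. If $n\ge1$, choose the lift to have a fixed point $r_0$, and choose $r_1,\dots,r_{2n-1}\in U$ above the other fixed points of $\sigma$.

Define the Abel–Prym map $a:U\to\mathbb C^p$ by
$$
da=(du_j-\sigma^*du_j)_{j=1}^p,\qquad a(z^*)=-a(z).
$$
Its period lattice is $\Lambda=D\mathbb Z^p+\Pi\mathbb Z^p$. Here $D$ is diagonal, with $s$ entries $1$ followed by $p-s$ entries $2$, and the $j$th column of $\Pi$ is $\oint_{B_j}da$. We have $\Pi=\frac12M^T\tau M$, where the columns of $M$ express the cycles $B_j-\sigma B_j$ in terms of the $B$-cycles. So $\Pi$ is symmetric and $\operatorname{Im}\Pi>0$.

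Let $S$ be the space of entire functions on $\mathbb C^p$ satisfying
$$
F(v+Dm+\Pi k)=e^{-\pi\mathrm i\,k\cdot\Pi k-2\pi\mathrm i\,k\cdot v}F(v)\qquad(m,k\in\mathbb Z^p).
\tag{1}
$$
Its dimension is $\det D$, which is $2^{n-1}$ if $n\ge1$ and $1$ if $n=0$.

The *standard kernel* is defined by
$$
\varepsilon(z,w)^2=\mathrm{const}\cdot\frac{E(z,w)E(z^*,w^*)}{E(z,w^*)E(z^*,w)},\qquad \varepsilon(z^*,w)\,\varepsilon(z,w)=1.
\tag{2}
$$
It exists by Lemma 1, and the constant is $1$ when $n\geq1$. It is unique up to a sign, which does not affect $(P_N)$.

Since $r_i$ and $r_i^*$ differ by a deck transformation, we can write $2a(r_i)=Dm_i+\Pi k_i$ with $m_i,k_i\in\mathbb Z^p$. Put
$$
(T_iF)(v)=e^{\pi\mathrm i\,k_i\cdot v}F(v+a(r_i)),\qquad 0\le i<2n.
$$
Call a nonzero $f\in S$ **pure** if the $2n$ functions $T_if$ span a space of dimension at most $n$. For $n=0$ this condition is empty.

### 1.3 New results

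**Theorem A.** *Let $(C,\sigma)$ be arbitrary, with $a$ and $\varepsilon$ as above. For an entire function $F\not\equiv0$ on $\mathbb C^p$, the following are equivalent.*

1. *$F$ satisfies $(P_2)$.*
2. *$F$ satisfies $(P_N)$ for all $N\ge 1$.*
3. *$F(v)=e^{2\pi\mathrm i\,\mu\cdot v}f(v+\nu)$ for some $\mu,\nu\in\mathbb C^p$ and some pure $f\in S$.*

*A nonzero element of $S$ is a solution if and only if it is pure. For $n\ge1$, the space $S$ is a half-spin representation of $\operatorname{Spin}(2n)$, and its pure elements are the pure spinors. Thus the solutions in $\mathbb P(S)$ form the spinor variety, of dimension $n(n-1)/2$.*

So every element of $S$ is a solution when $n\le3$, and a general element is not when $n\ge4$.

For the converse we assume no involution and no periodicity of $F$. A **Pfaffian triple** on a compact Riemann surface $X$, with universal cover $\widetilde X$, is a solution $(F,a,\varepsilon)$ of $(P_2)$ such that

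- $da$ descends to $X$, and $a(\widetilde X)$ lies in no affine hyperplane of $V$;
- $F\not\equiv0$ and $\varepsilon\not\equiv0$;
- the divisor of $\varepsilon$ descends to $X\times X$.

There are three *elementary transformations* of such triples.

**(E1)** For $Q$ symmetric bilinear and $L$ linear, replace $F$ by $e^{Q(v,v)/2+L(v)}F$ and $\varepsilon$ by $e^{-Q(a(z),a(w))}\varepsilon$.

**(E2)** If $F(v+\lambda)=ce^{-\ell(v)}F(v)$ with $\ell$ linear, replace $a$ by $a'=a-\lambda/2$ and $\varepsilon$ by $e^{-\ell(a'(z)+a'(w))/2-\ell(\lambda)/4}\varepsilon$.

**(E3)** Replace $\varepsilon$ by $\mathrm i\varepsilon$.

**Theorem B.** *Up to elementary transformations, the Pfaffian triples on $X$ are exactly those of the form*
$$
F=F_0\circ P,\qquad P\circ a=a_0\circ\tilde\varphi,\qquad \varepsilon=\varepsilon_0\circ(\tilde\varphi\times\tilde\varphi).
$$
*Here $\tilde\varphi$ lifts a nonconstant holomorphic map $\varphi:X\to C$ to a compact Riemann surface with involution, and $a_0,\varepsilon_0$ are the data of §1.2 for $C$. The map $P:V\to\mathbb C^p$ is a linear surjection, and $F_0$ is one of the solutions in Theorem A.*

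The corollary below gives explicit solutions. It also determines the exact range of validity of the identities of [BB] in the form $(P_2)$. The parameter $t$ corresponds to $\beta/2$.

**Corollary C.**

*(a) For every double cover, with the slit basis of §6.1 if $n\ge1$, the function $\theta(\cdot|\Pi)$ satisfies all $(P_N)$. The same holds with arbitrary characteristics.*

*(b) For a hyperelliptic involution, $\theta(\frac v2+\xi|\tau)\,\theta(\frac v2+\xi'|\tau)$ satisfies all $(P_N)$, for all vectors $\xi,\xi'$.*

*(c) Let $X$ have genus $g\ge2$, with Abel map $u$ and period matrix $\tau$ in any symplectic basis. Let $c,t>0$. A Pfaffian triple with $F=\theta(\cdot|t\tau)$ and $a=cu+\mathrm{const}$ exists if and only if*

- *$X$ is hyperelliptic,*
- *$(c,t)$ is $(1,\frac12)$ or $(2,2)$, and*
- *the Weierstrass points split into pairs $\{r,r'\}$ with $c\,(u(r)-u(r'))\in\mathbb Z^g+t\tau\mathbb Z^g$.*

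*For $g\ge3$, and for either value of $(c,t)$, the last condition holds for some bases and fails for others.*

The Pfaffian theorems of [BB] correspond to $C/\sigma=\mathbb P^1$ and to two points of a spinor variety of dimension $g(g+1)/2$. To my knowledge, the general existence and the classification of solutions in Theorem A are new, as are Theorem B and Corollary C(c). Theorem B assumes the whole identity, where [GK] needs only two quadrisecants, but it does not assume that $F$ is a theta function, principal or otherwise.

**Credit for ideas.** The step from $(P_2)$ to $(P_N)$ is formal, as in [Ok]. The residue argument of §4 follows the bilinear method for the BKP hierarchy [DJKM]. Attaching a Clifford generator to each branch point is familiar from Majorana zero modes [NW]. Spinors are known to describe second order theta functions on hyperelliptic Jacobians [vG, LT], and the purity statement behind Corollary C(b) belongs to that theory. The particular solution in Corollary C(a) is what one expects from degenerating the identity of [F2, BD] to Beauville's nodal covers [Be]. Our proofs use no degeneration.

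## 2. The standard kernel

In §§2–4 we use the notation of §1.2, and $\Gamma$ is the deck group of $U\to C$.

**Lemma 1.** *There is a meromorphic function $\varepsilon$ satisfying (2). It is antisymmetric, and its divisor is the pull-back of $\Delta-\Delta^\sigma$, the diagonal minus the graph of $\sigma$. If $\gamma\in\Gamma$ has period $a(\gamma z)-a(z)=Dm+\Pi k$, then*
$$
\varepsilon(\gamma z,w)=c_\gamma\, e^{2\pi\mathrm i\,k\cdot a(w)}\varepsilon(z,w),\qquad c_\gamma=\pm1.
\tag{3}
$$
*If $n\ge1$, then $c_\gamma=1$, and the sign of $\varepsilon$ can be chosen so that*
$$
\varepsilon(r_i,w)=d_i\,e^{\pi\mathrm i\,k_i\cdot a(w)},\qquad d_0=-1,\quad d_i=1\ \ (i\ge1).
\tag{4}
$$

*Proof.* Let $\mathcal B=d_zd_w\log E(z,w)$ be the normalised fundamental bidifferential. It is invariant under $\sigma\times\sigma$, because $\sigma$ preserves the span of the $A$-cycles. The cross-ratio in (2) equals
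$$
\rho(z,w)=\exp\int_{z^*}^z\int_{w^*}^w\mathcal B
$$
[F1, Chapter II]. It is a symmetric meromorphic function whose divisor is the pull-back of $2(\Delta-\Delta^\sigma)$. Since $U\times U$ is simply connected, $\rho$ has a meromorphic square root $\varepsilon$. This root is symmetric or antisymmetric, and its simple zero on the diagonal makes it antisymmetric.

Next, $\rho(z^*,w)\rho(z,w)=\exp\int_{w^*}^w\omega$, where $\omega=\int_{z^{**}}^z\mathcal B$. The deck transformation $z\mapsto z^{**}$ commutes with $*$, so its homology class is $\sigma$-invariant. Hence $\omega$ is an invariant holomorphic form and $\int_{w^*}^w\omega$ is constant. Rescaling $\varepsilon$ gives (2). If $n\ge1$, then $z^{**}=z$ and no rescaling is needed. By antisymmetry we also have $\varepsilon(z,w^*)=1/\varepsilon(z,w)$.

The $A$-periods of $\mathcal B$ vanish and $\oint_{B_j}\mathcal B=2\pi\mathrm i\,du_j$. Checking on the adapted basis gives $\oint_{\gamma-\sigma\gamma}\mathcal B=2\pi\mathrm i\,k\cdot da$. Hence $\rho(\gamma z,w)=e^{4\pi\mathrm i\,k\cdot a(w)}\rho(z,w)$, which proves (3).

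Now let $n\ge1$. Since $r_0^*=r_0$, we have $a(r_0)=0$ and $\varepsilon(z,r_0)^2=1$. Choose the sign so that $\varepsilon(z,r_0)=1$. Taking $w=r_0$ in (3) gives $c_\gamma=1$.

We have $r_i=\gamma r_i^*$ for some $\gamma$ of period $2a(r_i)$. Thus (2) and (3) give $\varepsilon(r_i,w)^2=e^{2\pi\mathrm i\,k_i\cdot a(w)}$, which is (4) with $d_i=\pm1$. For $i\ge1$ the function $\varepsilon$ is regular at $(r_i,r_0)$, so $d_i=\varepsilon(r_i,r_0)=1$. Antisymmetry gives $d_0=-1$. ∎

## 3. The Clifford action

For $\lambda=Dm+\Pi k\in\Lambda$, put
$$
(t_\lambda F)(v)=e^{\pi\mathrm i\,k\cdot\Pi k+2\pi\mathrm i\,k\cdot v}F(v+\lambda).
$$
This is an action of $\Lambda$ on entire functions, and $S$ is its space of invariants. In the rest of this section $n\ge1$.

**Lemma 2.** *Each $T_i$ preserves $S$, and $T_i^2$ acts on $S$ as a nonzero scalar. Also $T_0=1$, and $T_1,\dots,T_{2n-1}$ anticommute pairwise.*

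*Proof.* The operators $T_i$ and $t_\lambda$ commute exactly when $e^{2\pi\mathrm i\,k\cdot a(r_i)}=e^{\pi\mathrm i\,k_i\cdot\lambda}$. By (3) and (4), both sides equal $\varepsilon(\gamma z,r_i)/\varepsilon(z,r_i)$, where $\gamma$ has period $\lambda$. So $T_i$ preserves $S$. Its square is a nonzero multiple of $t_{2a(r_i)}$. For distinct $i,j\ge1$, formula (4) gives
$$
(T_iT_jF)(v)=\varepsilon(r_j,r_i)\,e^{\pi\mathrm i(k_i+k_j)\cdot v}F\big(v+a(r_i)+a(r_j)\big),
$$
which is antisymmetric in $i,j$. ∎

Let $e_i$ be a multiple of $T_i|_S$ with $e_i^2=1$, taking $e_0=1$. For $F,G\in S$ define
$$
\Psi(F,G)=\sum_{i=0}^{2n-1}d_i\,T_iF\otimes T_i^{-1}G=\sum_{i\ge1}e_iF\otimes e_iG-F\otimes G.
$$
We also regard this tensor as a function on $\mathbb C^p\times\mathbb C^p$. For $n=0$ we put $\Psi=0$.

Equip $\mathbb C^{2n}$ with the quadratic form $q(y)=\sum_i d_iy_i^2$. For nonzero $F\in S$, let $K_F$ be the kernel of the map $y\mapsto\sum_i y_ie_iF$.

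**Lemma 3.** *The space $K_F$ is isotropic, and*
$$
F\text{ is pure}\iff\dim K_F=n\iff\Psi(F,F)=0.
$$
*The space $S$ is a half-spin representation of $\operatorname{Spin}(2n)$, whose pure spinors are the pure elements.*

*Proof.* Put $\hat y=\sum_{i\ge1}y_ie_i$. Lemma 2 gives $(\hat y-y_0)(\hat y+y_0)=q(y)$. Hence $K_F$ is isotropic and $\dim K_F\le n$. This proves the first equivalence.

The tensor $\Psi(F,F)$ is the image of the dual form of $q$ in $(\mathbb C^{2n}/K_F)^{\otimes2}\subset S^{\otimes 2}$. It vanishes exactly when $K_F^\perp$ is isotropic. Since $K_F\subset K_F^\perp$, this happens exactly when $\dim K_F=n$.

Finally,
$$
y\longmapsto\begin{pmatrix}0&\hat y-y_0\\ \hat y+y_0&0\end{pmatrix}
$$
makes $S\oplus S$ a graded module of dimension $2^n$ over the Clifford algebra of $q$. It is therefore the spin module, and its two summands are the half-spin representations. The annihilator of $(F,0)$ in $\mathbb C^{2n}$ is $K_F$. So $\dim K_F=n$ is the definition of a pure spinor. ∎

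By [Ch, Chapter III], the map $F\mapsto K_F$ identifies the lines of pure half-spinors with one of the two families of maximal isotropic subspaces of $\mathbb C^{2n}$. This family is the spinor variety, of dimension $n(n-1)/2$.

## 4. Proof of Theorem A

Now $n\ge0$. Fix $v\in\mathbb C^p$. For a tuple $Z=(z_1,\dots,z_l)$ of points of $U$, put
$$
a(Z)=\sum_i a(z_i),\qquad \varepsilon(Z)=\prod_{i<j}\varepsilon(z_i,z_j),\qquad \langle Z\rangle_F=F(v+a(Z))\,\varepsilon(Z).
$$
The following identity holds for all theta functions in $S$. Its right side is the contribution of the branch points.

**Proposition 4.** *Let $F,G\in S$, and let $Z,W$ be tuples with $|Z|\equiv|W|\pmod2$. Then*
$$
\begin{aligned}
\sum_j(-1)^{j-1}\langle w_j,Z\rangle_F\langle W\setminus w_j\rangle_G
&+\sum_j(-1)^{j-1}\langle Z\setminus z_j\rangle_F\langle z_j,W\rangle_G\\
&=\tfrac12\,\varepsilon(Z)\varepsilon(W)\;\Psi(F,G)\big(v+a(Z),\,v+a(W)\big).
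\end{aligned}
\tag{5}
$$

*Proof.* We may take the points general. Define a meromorphic 1-form on $U$ by $\kappa(y)=d_z\varepsilon(z,y)|_{z=y}$. It is holomorphic and nonzero except above the fixed points of $\sigma$. It is $*$-invariant, because $\varepsilon(z^*,y^*)=\varepsilon(z,y)$. Consider
$$
\Omega(y)=\langle y,Z\rangle_F\,\langle y^*,W\rangle_G\,\kappa(y).
$$
Let $\gamma\in\Gamma$ have period $Dm+\Pi k$. By (1)–(3), replacing $y$ by $\gamma y$ multiplies the three factors by
$$
c_\gamma^{|Z|}e^{-\pi\mathrm i\,k\cdot\Pi k-2\pi\mathrm i\,k\cdot(v+a(y))},\qquad
c_\gamma^{|W|}e^{-\pi\mathrm i\,k\cdot\Pi k+2\pi\mathrm i\,k\cdot(v-a(y))},\qquad
e^{2\pi\mathrm i\,k\cdot\Pi k+4\pi\mathrm i\,k\cdot a(y)}.
$$
Their product is $1$, so $\Omega$ descends to $C$. Its only possible poles are the images of the $w_j$, the $z_j^*$ and the $r_i$.

The form $\kappa(y)/\varepsilon(y,w_j)$ has residue $1$ at $w_j$. Hence the residue of $\Omega$ there is the $j$th term of the first sum in (5). The same calculation in the variable $y^*$ shows that the poles $y^*=z_j$ give the second sum.

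Near $r_i$, choose a coordinate in which $\sigma$ is $y\mapsto-y$. Then
$$
\varepsilon(z,y)=h(z,y)\frac{z-y}{z+y},\qquad \kappa(y)=h(y,y)\frac{dy}{2y},
$$
with $h$ holomorphic and nonzero. Since $h(0,y)=-\varepsilon(r_i,y)$, formula (4) gives
$$
\operatorname{Res}_{r_i}\kappa=-\tfrac12d_i\,e^{\pi\mathrm i\,k_i\cdot a(r_i)}.
$$
Formula (4) also gives
$$
\langle r_i,Z\rangle_F=d_i^{|Z|}e^{-\pi\mathrm i\,k_i\cdot v}\langle Z\rangle_{T_iF},\qquad
\langle r_i^*,W\rangle_G=d_i^{|W|}e^{\pi\mathrm i\,k_i\cdot(v-a(r_i))}\langle W\rangle_{T_i^{-1}G}.
$$
Therefore $\operatorname{Res}_{r_i}\Omega=-\frac12d_i\langle Z\rangle_{T_iF}\langle W\rangle_{T_i^{-1}G}$. The residue theorem gives (5). ∎

We now prove Theorem A in four steps. We use repeatedly that the tangent vectors of the curve $a(U)$ span $\mathbb C^p$.

**Pure elements satisfy all $(P_N)$.** Let $F=G$ be pure and take $Z=(z)$ in (5), with $|W|$ odd. By Lemma 3 the right side vanishes, so
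$$
F(v)\langle z,W\rangle_F=\sum_j(-1)^{j-1}\langle z,w_j\rangle_F\langle W\setminus w_j\rangle_F.
$$
This is the expansion of a Pfaffian along its first row. Induction on $N$ gives $(P_N)$.

**A nonzero $F\in S$ satisfying all $(P_N)$ is pure.** Take $G=F$ in (5), with $|Z|$ and $|W|$ odd. Expand the Pfaffians $\langle w_j,Z\rangle$ and $\langle z_i,W\rangle$ along their first rows. Then $F(v)$ times the left side of (5) equals
$$
\sum_{i,j}(-1)^{i+j}\big(\langle w_j,z_i\rangle+\langle z_i,w_j\rangle\big)\langle Z\setminus z_i\rangle\langle W\setminus w_j\rangle=0.
$$
For $|Z|\ge p$, the points $(v+a(Z),v+a(W))$ fill a nonempty open subset of $\mathbb C^p\times\mathbb C^p$. So $\Psi(F,F)=0$ and $F$ is pure.

**For any $F$, $(P_2)$ implies all $(P_N)$.** Applying $(P_2)$ at $v+a(Y)$ gives
$$
\langle Y\rangle\langle z_1,z_2,z_3,z_4,Y\rangle
=\langle z_1,z_2,Y\rangle\langle z_3,z_4,Y\rangle-\langle z_1,z_3,Y\rangle\langle z_2,z_4,Y\rangle+\langle z_1,z_4,Y\rangle\langle z_2,z_3,Y\rangle.
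$$
For $|Y|$ even, the principal sub-Pfaffians of any antisymmetric matrix satisfy the same recurrence [Kn, (1.1)]. Apply this to the matrix $\langle z_i,z_j\rangle/F(v)$. Its sub-Pfaffians agree with $\langle Y\rangle/F(v)$ for $|Y|=0,2$. Since $\langle Y\rangle\not\equiv0$, they agree for all even $|Y|$ by induction.

**Every solution reduces to one in $S$.** Let $F\not\equiv0$ satisfy $(P_2)$, and let $\gamma\in\Gamma$ have period $\lambda$. Put $z_1=\gamma z_2$ with $z_2$ general, so that $\varepsilon_{12}=0$. By (3), the two remaining terms of $(P_2)$ say that $R=t_\lambda F/F$ satisfies
$$
R(v+a_2+a_3)=R(v+a_2+a_4).
$$
Differentiating in $z_3$ shows that $R$ is constant. Thus $t_\lambda F=\chi(\lambda)F$ for a character $\chi:\Lambda\to\mathbb C^*$.

The substitution $F\mapsto e^{2\pi\mathrm i\,\mu\cdot v}F(v+\nu)$ preserves every $(P_N)$, and multiplies $\chi(\lambda)$ by $e^{2\pi\mathrm i(\mu\cdot\lambda-k\cdot\nu)}$. Choose $\mu$ to make $\chi$ trivial on $D\mathbb Z^p$, and then $\nu$ to make it trivial on $\Pi\mathbb Z^p$. The new function lies in $S$.

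These four steps and Lemma 3 prove Theorem A. ∎

## 5. Proof of Theorem B

The transformations (E1) and (E3) multiply both sides of $(P_2)$ by the same factor. In (E2), changing $a$ multiplies the ratio of the left side to the right side by $e^{\ell(\sum a_i')+\ell(\lambda)}$, and changing $\varepsilon$ cancels this factor. All three transformations are reversible. By Theorem A, the triples listed in Theorem B are therefore Pfaffian.

Conversely, let $(F,a,\varepsilon)$ be a Pfaffian triple on $X$. Now $\Gamma$ is the deck group of $\widetilde X\to X$, and $\lambda_\gamma=a(\gamma z)-a(z)$. We use the following fact.

> If $R\not\equiv0$ is meromorphic on $V$ and $R(v+a(z))/R(v+a(w))$ is independent of $v$, then $R=ce^{-\ell}$ with $\ell$ linear.

Indeed, the derivative of $d\log R$ along each tangent vector of $a(\widetilde X)$ vanishes, and these vectors span $V$.

Call $z\in X$, or any lift of it, *good* if $\{z\}\times X$ meets the support of $\operatorname{div}\varepsilon$ transversally at smooth points. All but finitely many points of $X$ are good. For good $z$, let $\delta(z)$ be the divisor on $X$ of $\varepsilon(z,\cdot)$.

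### Step 1. Zeros and poles of $\varepsilon$ give quasi-periods of $F$

Let $z_1,z_2$ be good. We claim that, for some constant $c$ and linear form $\ell$ depending on $z_1,z_2$,
$$
\varepsilon_{12}=0\ \Longrightarrow\ F(v+a_1-a_2)=ce^{-\ell(v)}F(v),\quad \frac{\varepsilon(z_1,w)}{\varepsilon(z_2,w)}=\pm e^{\ell(a(w))};
\tag{6}
$$
$$
\varepsilon_{12}=\infty\ \Longrightarrow\ F(v+a_1+a_2)=ce^{-\ell(v)}F(v),\quad \varepsilon(z_1,w)\varepsilon(z_2,w)=\pm e^{\ell(a(w))}.
\tag{7}
$$

For (6), put $R(v)=F(v+a_1-a_2)/F(v)$. Then $(P_2)$ becomes
$$
R(v+a_2+a_3)\,\varepsilon_{13}/\varepsilon_{23}=R(v+a_2+a_4)\,\varepsilon_{14}/\varepsilon_{24}.
$$
So $R=ce^{-\ell}$ and $\varepsilon(z_1,w)=c'e^{\ell(a(w))}\varepsilon(z_2,w)$. Now consider $(P_2)$ at $z_2$ and three general points. Replacing $z_2$ by $z_1$ multiplies its left side by $c'^3R(v+a_2)$ and its right side by $c'R(v+a_2)$. Hence $c'^2=1$.

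For (7), put $R(v)=F(v+a_1+a_2)/F(v)$ and $\psi(w)=\varepsilon(z_1,w)\varepsilon(z_2,w)$. Dividing $(P_2)$ by $\varepsilon_{12}$ and evaluating at the pole gives
$$
R(v+a_3+a_4)\,\psi(z_3)\psi(z_4)=R(v).
$$
So $R=ce^{-\ell}$ and $\psi=\pm e^{\ell\circ a}$.

In particular, $\delta(z_1)=\delta(z_2)$ at a zero of $\varepsilon$, and $\delta(z_1)=-\delta(z_2)$ at a pole.

### Step 2. The divisor of $\varepsilon$ defines a curve with involution

*The diagonal is a simple zero.* By antisymmetry, $\varepsilon$ has odd order along the diagonal, so $\delta(z)\neq0$. A pole there would give $\delta(z)=-\delta(z)$. Hence the diagonal is a zero. For general $v,z_3,z_4$, the function
$$
\Phi(z)=\frac{F(v+a(z)+a_3)\,\varepsilon(z,z_3)}{F(v+a(z)+a_4)\,\varepsilon(z,z_4)}
$$
vanishes at $z_3$ but not identically, so it is nonconstant. By $(P_2)$, the function $\varepsilon_{12}$ divides $\Phi(z_1)-\Phi(z_2)$ near a general point of the diagonal. So the zero is simple.

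*The divisors $\delta(z)$ have degree zero.* Since $\operatorname{div}\varepsilon$ descends to $X\times X$, we have $\varepsilon(\gamma z,z)=0$ for good $z$. By (6),
$$
F(v+\lambda_\gamma)=\mathrm{const}\cdot e^{-\ell_\gamma(v)}F(v),\qquad \varepsilon(\gamma z,w)=\pm e^{\ell_\gamma(a(w))}\varepsilon(z,w).
\tag{8}
$$
Here $\ell_\gamma$ is determined by $F$, and the sign is independent of $z$ by continuity. Thus $d_z\log\varepsilon(z,w)$ descends to $X$, and the residue theorem gives $\deg\delta(w)=0$.

*No component of $\operatorname{div}\varepsilon$ is a fibre of a projection to $X$.* A pole of order $k$ along $\{z_0\}\times X$ would give the left side of $(P_2)$ a pole of order $3k$ at $z_1=z_0$, and the right side a pole of order at most $k$. So no polar component is a fibre. Polar components exist, because $\delta(z)$ is nonzero of degree zero. Hence $\delta(z_1)=-\delta(z_2)$ for some good $z_1,z_2$. A zero component $X\times\{w_0\}$ would give $w_0$ positive multiplicity in both $\delta(z_1)$ and $\delta(z_2)$, which is impossible.

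The zero and polar divisors of $\varepsilon$ therefore define a nonconstant holomorphic map
$$
X\to\operatorname{Sym}^dX\times\operatorname{Sym}^dX,\qquad z\mapsto(\delta^+(z),\delta^-(z)),
$$
where $\delta=\delta^+-\delta^-$. Let $C$ be the normalisation of its image, and $\varphi:X\to C$ the induced map. By (7), exchanging the two factors preserves the image. This induces an involution $\sigma$ of $C$. It is nontrivial, since $\delta(z)\ne0$ for good $z$.

For good $z_2$, the point $z_2$ has multiplicity $1$ in $\delta(z_2)$. So $\delta(z_1)=\pm\delta(z_2)$ implies that $z_2$ has multiplicity $\pm1$ in $\delta(z_1)$. Together with (6) and (7), this shows that for general $z$
$$
\delta(z)=\varphi^*\big(\varphi(z)\big)-\varphi^*\big(\sigma\varphi(z)\big).
$$
Hence
$$
\operatorname{div}\varepsilon=(\varphi\times\varphi)^*(\Delta-\Delta^\sigma).
\tag{9}
$$

### Step 3. Identification of $a$ and $\varepsilon$

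Choose any data $a_0,\varepsilon_0$ for $(C,\sigma)$ as in §1.2, and a lift $\tilde\varphi$ of $\varphi$ to the universal covers. The lift is surjective, since paths lift along branched coverings. Put $\varepsilon_1=\varepsilon_0\circ(\tilde\varphi\times\tilde\varphi)$. By (9), the function $h=\varepsilon/\varepsilon_1$ is holomorphic, symmetric and nowhere zero.

Let $H\subset H^0(X,\Omega^1)$ be the span of the components of $da$. We claim that $H$ contains $\omega=\varphi^*\omega_0$ for every anti-invariant holomorphic form $\omega_0$ on $C$.

Apply Riemann's bilinear relation on $X$ to $\omega$ and $\xi_w=d_z\log\varepsilon(z,w)$:
$$
\sum_j\Big(\oint_{A_j}\omega\oint_{B_j}\xi_w-\oint_{B_j}\omega\oint_{A_j}\xi_w\Big)=2\pi\mathrm i\sum_{z\in X}(\operatorname{Res}_z\xi_w)\int^z\omega .
$$
Here $(A_j,B_j)$ is a symplectic basis for $X$. Differentiate in $w$ near a general point. By (8), the left side gives an element of $H$. By (9), the right side gives $4\pi\mathrm i\,(\deg\varphi)\,\omega$. This proves the claim. Consequently
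$$
a_0\circ\tilde\varphi=P\circ a+v_0
\tag{10}
$$
for a linear map $P:V\to\mathbb C^p$ and a constant vector $v_0$. The map $P$ is onto, because the image of $a_0$ lies in no affine hyperplane.

By (3) and (8), $d_zd_w\log h$ is a symmetric holomorphic bidifferential on $X$ whose periods in $z$ all lie in $H$. It therefore lies in $H^0(X,\Omega^1)\otimes H$, and by symmetry in $\operatorname{Sym}^2H$. So it equals $Q(da(z),da(w))$ for a symmetric bilinear form $Q$. After (E1) we may assume $Q=0$. Then $h(z,w)=f(z)f(w)$ for a nowhere vanishing function $f$.

Choose good $z_1,z_2$ with $\tilde\varphi(z_1)=\tilde\varphi(z_2)^*$. Then $\varepsilon_{12}=\infty$ and $\varepsilon_1(z_1,w)\varepsilon_1(z_2,w)=1$. So (7) gives
$$
F(v+a_1+a_2)=ce^{-\ell(v)}F(v),\qquad f(z_1)f(z_2)f(w)^2=\pm e^{\ell(a(w))}.
\tag{11}
$$
Apply (E2) with $\lambda=a_1+a_2$. In the new triple, $h$ is constant and $a_1+a_2=0$. Formula (11) for the new triple has $\ell=0$ and gives $h^2=\pm1$. By (E3) we may assume $h=1$. Adding the values of (10) for the new triple at $z_1$ and $z_2$ gives $v_0=0$.

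### Step 4. Descent of $F$

The real-linear period map $H_1(X,\mathbb R)\to V$ is onto. Otherwise $\operatorname{Re}L(a)$ would be a single-valued harmonic function on $X$ for some complex linear form $L\ne0$, and $L(a)$ would be constant.

The composite of the period map with $P$ sends $H_1(X,\mathbb Z)$ into the lattice $\Lambda$ of $C$. Its kernel is therefore spanned by integral classes. Hence $\ker P$ has a real basis consisting of periods $\lambda_\gamma$.

For these $\gamma$, formula (3) gives $\varepsilon(\gamma z,w)=\pm\varepsilon(z,w)$. So $\ell_\gamma=0$ in (8), and $F(v+\lambda_\gamma)=b_\gamma F(v)$ with $b_\gamma\in\mathbb C^*$. Choose a complex linear form $L$ on $V$ with $\operatorname{Re}L(\lambda_\gamma)=\log|b_\gamma|$ on this basis. Then $e^{-L}F$ is bounded on each coset of $\ker P$, and so constant there by Liouville's theorem.

After (E1) we thus have $F=F_0\circ P$. Since $P$ and $\tilde\varphi$ are onto, $F_0$ satisfies $(P_2)$ for $a_0$ and $\varepsilon_0$. Theorem A now applies. ∎

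## 6. Explicit solutions

### 6.1 Proof of Corollary C

For $n\ge1$ and nonzero $F\in S$, no three of the functions $T_iF$ are proportional. Otherwise the isotropic space $K_F$ would contain a plane inside a nondegenerate 3-space. This gives the following test.

> Suppose that the distinct lines among the $\mathbb C\,T_iF$ are linearly independent. Then $F$ is pure if and only if the $T_iF$ split into $n$ proportional pairs.

**(a)** The function $F=\theta(\cdot|\Pi)$ lies in $S$, which settles the case $n=0$. For $n\ge1$, the function $T_iF$ is a multiple of the theta function with characteristic $[k_i/2,\,Dm_i/2]$. Theta functions with distinct real characteristics modulo $1$ are linearly independent. So $F$ is pure exactly when the fixed points split into pairs with
$$
a(r)-a(r')\in\mathbb Z^p+\Pi\mathbb Z^p.
\tag{12}
$$

Present $C$ as two copies of $C/\sigma$ glued along $n$ disjoint slits joining the branch points in pairs. The *slit basis* is the usual adapted basis for this presentation, in which $A_{s+1},\dots,A_p$ are the preimages of $n-1$ of the slits. The preimage of the last slit is homologous to a signed sum of these cycles. For the ends $r,r'$ of a slit, $a(r)-a(r')$ is congruent modulo $\Lambda$ to half the period along its preimage. That half-period lies in $\mathbb Z^p$, so (12) holds. Theorem A gives (a), including arbitrary characteristics.

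**(b)** For a hyperelliptic involution every symplectic basis is adapted. We have $n=g+1$, $D=2I$, $\Pi=2\tau$ and $a=2u$, with $u$ based at $r_0$. The function
$$
G(v,v')=\theta\big(\tfrac{v+v'}2\big|\tau\big)\,\theta\big(\tfrac{v-v'}2\big|\tau\big)
$$
belongs to $S$ in each variable. Since $a(r_i)=m_i+\tau k_i$, quasi-periodicity shows that $T_iG(\cdot,v')$ is proportional to $G(\cdot,v'+a(r_i))$.

Take $Z=W=\emptyset$ in (5). It says that the map $S\to\mathbb C^{2n}$, $f\mapsto((e_if)(v'))_i$, has isotropic image. Hence the evaluations at the $2n$ points $v'+a(r_i)$ span a subspace of $S^*$ of dimension at most $n$. Applying their linear relations to $G(v,\cdot)$ shows that $G(\cdot,v')$ is pure. Translating $v$ gives (b).

**(c)** First let $X$ be hyperelliptic. For $(c,t)=(2,2)$, the stated pairing condition is (12).

For $(c,t)=(1,\frac12)$, consider $f(v)=\theta(\frac v2|\frac\tau2)$, which lies in $S$. Then $T_if$ is proportional to $\theta(\frac v2+\frac{m_i}2|\frac\tau2)$. These functions are linearly independent for distinct $m_i$ modulo $2$. Since $u(r_i)=\frac12(m_i+\tau k_i)$, the test gives the stated pairing condition.

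In both cases, then, the pairing condition is equivalent to the purity of $\theta(\frac{cv}2|t\tau)\in S$. Theorem A gives sufficiency.

For necessity, apply Theorem B. The divisor of $\theta(\cdot|t\tau)$ is invariant only under the translations in $\mathbb Z^g+t\tau\mathbb Z^g$. So $P$ is injective and $p=g$. Since $g\ge g(C)\ge p$ and $g\ge2$, the map $\varphi$ is an isomorphism and $\sigma$ acts by $-1$ on all holomorphic forms. Thus $X$ is hyperelliptic.

In Step 3 of §5 we may use the given basis, so that $P=2/c$. Then $f(v)=\theta(\frac{cv}2|t\tau)$, multiplied by some $e^{Q(v,v)/2}$, is a solution in Theorem A. Its divisor is invariant under $2\mathbb Z^g+2\tau\mathbb Z^g$, so $c$ and $c/t$ are integers. Therefore
$$
f(v+2m+2\tau k)=\mathrm{const}\cdot e^{-\pi\mathrm i(c^2/t)\,k\cdot v}f(v).
$$
The solutions in Theorem A have multipliers $\mathrm{const}\cdot e^{-2\pi\mathrm i\,k\cdot v}$. Taking $k=0$ gives $Q=0$, and then $c\cdot(c/t)=2$. This leaves the two stated values of $(c,t)$. Now $f$ is a solution lying in $S$, so it is pure and the pairing condition holds.

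Finally, for either value of $(c,t)$, the condition says that the differences $r-r'$ lie in a Lagrangian subgroup of $J(X)[2]$ determined by the basis. Each of the $\prod_{j=1}^g(2^j+1)$ Lagrangian subgroups arises from some basis. The differences of any pairing of the Weierstrass points generate a Lagrangian subgroup, and there are $\prod_{j=1}^g(2j+1)$ pairings. The second product is smaller than the first when $g\ge3$. ∎

### 6.2 Recovering the identities of Borot and Buc-d'Alché

Let $x$ be a function of degree two on a hyperelliptic curve, with simple poles $\infty_\pm$ lifted so that $\infty_-=\infty_+^*$. As in [BB], put
$$
\eta(z)=\frac{E(\infty_+,\infty_-)}{E(z,\infty_+)E(z,\infty_-)}.
$$
Comparing divisors and multipliers with Lemma 1 gives
$$
\frac{E(z,w)^2\,\eta(z)\eta(w)}{x(z)-x(w)}=\alpha\,\varepsilon(z,w)
$$
for a constant $\alpha\ne0$. Multiplying the values at $z=\infty_+$ and $z=\infty_-$ and using (2) gives
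$$
\alpha^2=-E(\infty_+,\infty_-)^2\,d\zeta(\infty_+)\,d\zeta(\infty_-),\qquad \zeta=1/x.
$$
Rescale $x$ so that $\alpha=1$.

With the Abel map based at $\infty_+$, as in [BB], we have $a=2u-u(\infty_-)$. The marking used there satisfies both pairing conditions, by the half-period formulas in [BB, Appendix A]. For $2\tau$ one pairs the ends of the cuts. For $\tau/2$ one pairs the ends of the gaps, including the gap through infinity. These conditions persist under continuation of the marking.

So $(P_N)$ holds for $F(v)=\vartheta_{\mu,\nu}(\frac v2|\frac\tau2)$ and for $F(v)=\vartheta_{\mu,\nu}(v|2\tau)$, where $\vartheta_{\mu,\nu}$ is the theta function with characteristics. Evaluate $(P_2)$ at $v=0$ and at the points $(z_1,z_2,z_1'^*,z_2'^*)$. With $x_i=x(z_i)$ and $x_i'=x(z_i')$, multiply the result by
$$
\frac{(x_1-x_2)(x_1'-x_2')}{\prod_{i,j}(x_i-x_j')}\;\eta(z_1)\eta(z_2)\eta(z_1')\eta(z_2').
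$$
This gives Theorems 5.4 and 5.7 of [BB], respectively.

For an arbitrary scale of $x$, the term containing $\eta$ in those formulas carries an extra factor $\alpha^{-4}$. This factor is not displayed in [BB]. It is needed, because that term is the only one that changes when $x$ is rescaled.
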